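\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\f}{\mathbf f}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}
\title{\normalsize\bf SYMMETRIZABLE QUANTUM AFFINE SUPERALGEBRAS\\ AT ROOTS OF UNITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For generic $q$, the irreducible integrable highest weight modules of the quantum affine superalgebras without isotropic simple roots have their classical characters. We find all roots of unity at which this remains true, for all four series of these algebras and all highest weights. The answer depends only on the level, and is given by explicit congruences. It is derived from a sum formula of Jantzen type, valid for all affine Cartan matrices, twisted or not, with or without odd nodes. It follows that $A^{(4)}(0,2n)$ has no Bose--Fermi transmutation, and that no integrable highest weight module of positive level of the classical superalgebras stays irreducible modulo an odd prime.
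\end{abstract}

\sect{I. Introduction}

Quantum affine superalgebras are symmetry algebras of solvable lattice models with fermions, and the parameter $q$ of such a model is often a root of unity. One would like to know how much of the classical representation theory survives at these values. The affine superalgebras without isotropic simple roots are the natural place to begin, since Kac \cite{Kac} classified them and computed their integrable characters. Extending the method of Lusztig \cite{L88}, Zhang \cite{Zhang} proved that their irreducible integrable highest weight modules deform, with unchanged characters, to those of the quantum superalgebras. He also found that three of the four series turn into ordinary quantum affine algebras under $q\to-q$; see \cite{XZ} for later developments. The deformation theorem concerns formal or generic $q$. It has been extended to Kac--Moody superalgebras \cite{BKM,KKO}, and Tanisaki \cite{T} showed for ordinary algebras that it holds whenever $q$ is not a root of unity. At roots of unity, and in prime characteristic, the published irreducibility results known to us concern level one modules of ordinary algebras \cite{DKK,CJ,BK}. Reducible modules of higher level were found by Mathieu \cite{M} and Lai \cite{Lai}.

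Here we decide, for every root of unity and every integrable highest weight, whether the conclusion of Zhang's theorem holds. For three of the series it holds at infinitely many roots of unity at each level, the typical condition being that the order of $q^2$ is $\pm1$ modulo the shifted level. For $A^{(4)}(0,2n)$ with $n\ge2$ it fails at every root of unity once the level exceeds $3$. At small levels and in rank one there are further solutions, all of which are listed. We do not compute the characters in the cases where they change.

The main tool is an analogue of Jantzen's sum formula \cite{J}. As in Andersen and Kulkarni \cite{AK}, it comes from an Euler characteristic of torsion modules. The vanishing theorem that it needs is proved with Demazure modules, following the ideas of Ryom-Hansen \cite{RH} and of Cherednik and Kato \cite{CK}. Our count of cyclic words is related to that of Heckenberger and Zheng \cite{HZ}. The sum formula is then read as a Dirichlet series, whose pole at $s=1$ depends only on the level.

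Section II fixes the notation and states the main theorem. The sum formula is established in section III, and the theorem in section IV. Section V draws the consequences for Bose--Fermi transmutation and for reduction modulo a prime.

\sect{II. Quantum Affine Superalgebras and Their Integral Forms}

Let $A=(a_{ij})_{i,j=0}^n$ be an affine Cartan matrix, and let $\Theta$ be a set of nodes, called odd, such that $a_{ij}$ is even whenever $i\in\Theta$. Roots, their multiplicities, the Weyl group $W$, $\rho$ and $\delta$ always refer to the ordinary affine algebra with matrix $A$. Weights are integral, and $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. We normalize the invariant form so that $(\alpha_i,\alpha_j)\in\Z$, and $(\alpha_i,\alpha_i)=1$ for $i\in\Theta$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

There are four series with $\Theta\neq\emptyset$ \cite{Kac}. Take orthonormal vectors $\ve_i$, and put $\alpha_i=\ve_i-\ve_{i+1}$ for $0<i<n$ and $\alpha_n=\ve_n$. The remaining data are
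\[
\begin{array}{llllll}
\text{series}&\text{superalgebra}&\alpha_0&\Theta&\partial&h\\ \hline
B&B^{(1)}(0,n)&\partial-2\ve_1&\{n\}&\delta&2n+1\\
A^{(2)}&A^{(2)}(0,2n-1),\ n\ge2&\partial-\ve_1-\ve_2&\{n\}&\delta&2n-1\\
C&C^{(2)}(n+1)&\partial/2-\ve_1&\{0,n\}&2\delta&2n\\
A^{(4)}&A^{(4)}(0,2n)&\partial/2-\ve_1&\{n\}&2\delta&2n
\end{array}
\]
where $h=(\rho,\partial)$. The integrable highest weights are those satisfying \cite{Kac,Zhang}
\begin{equation}\label{int}
\Lambda_i\ge0\ \text{ for all } i,\qquad \Lambda_i\ \text{ even for } i\in\Theta .
\end{equation}
The level of $\Lambda$ is $k=(\Lambda,\partial)$, and we put $K=k+h$. In series $B$ and $C$ the level is even.

The Jimbo superalgebra of \cite{Zhang} has generators $e_i,f_i,k_i^{\pm1}$ and a degree operator, with $k_i$ acting on the weight $\mu$ by $q^{(\mu,\alpha_i)}$. Besides the Serre relations it has the relation
\[
[e_i,f_j\}=\delta_{ij}\,\frac{k_i-k_i^{-1}}{q^{\epsilon_i}-q^{-\epsilon_i}},
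\]
where $\epsilon_i=2$ if $(\alpha_i,\alpha_i)=4$ and $\epsilon_i=1$ otherwise. It is thus defined at $q=\zeta$ provided that $\zeta^2\ne1$, and $\zeta^4\neq1$ in series $B$. Let $\check V_\zeta(\Lambda)$ be its irreducible module of highest weight $\Lambda$, graded by weights.

Define a bicharacter by $\chi(\alpha_i,\alpha_j)=\pm q^{(\alpha_i,\alpha_j)}$, with the minus sign exactly when $i,j\in\Theta$. Put $p_\gamma=\chi(\gamma,\gamma)$, $p_i=p_{\alpha_i}$, and $\{\eta,\gamma\}=\prod p_i^{m_i\eta_i}$ for $\gamma=\sum m_i\alpha_i$. Since $\chi(\alpha_i,\alpha_j)^2=p_i^{a_{ij}}$, both $p_\gamma$ and $\{\eta,\gamma\}$ are $W$-invariant. Replacing $e_i$ by a suitable multiple of $e_ik_i^{-1}$, we obtain on vectors of weight $\mu$
\begin{equation}\label{rel}
e_if_j-\chi(\alpha_i,\alpha_j)f_je_i=\delta_{ij}\,\frac{1-p_i^{-\mu_i}}{1-p_i}.
\end{equation}
This relation makes sense for all integral weights, and also for $\Theta=\emptyset$.

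Let $\f$ be the quotient of the free $\C(q)$-algebra on the $f_i$ by the radical of Lusztig's form for $\chi$, normalized by $(f_i,f_j)=\delta_{ij}/(1-p_i)$. Write $|x|$ for the degree of $x\in\f$, a nonnegative combination of simple roots. Relation (\ref{rel}) defines Verma modules $M(\eta)\cong\f$. Their irreducible quotients $V(\eta)$ carry nondegenerate contravariant forms, for which $e_i$ is adjoint to $f_i$. The divided powers
$f_i^{(a)}=f_i^a\prod_{j=1}^a\frac{1-p_i}{1-p_i^j}$
generate lattices over $\Z[q^{\pm1}]$ in $\f$ and in $V(\Lambda)$, and the contravariant form is integral on the latter. We use two results of Kang, Kashiwara and Oh \cite{KKO}, whose parameter is our $q^{-1/2}$. Adjoining this square root is harmless.

\begin{itemize}
\item[(K1)] For dominant $\Lambda$, the character of $V(\Lambda)$ is given by the Weyl--Kac formula of the ordinary algebra. In particular $R:=1/\ch\f=\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}$.
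\item[(K2)] Replace the minus sign in $\chi$ by an indeterminate $\pi$ with $\pi^2=1$. The resulting lattices in $\f$ and in $V(\Lambda)$, for $\Lambda$ dominant, are the Grothendieck groups of projective supermodules over quiver Hecke superalgebras and their cyclotomic quotients. They are free over $\Z[q^{\pm1/2},\pi]$. (No indecomposable projective is its own parity shift, since by (K1) the ranks at $\pi=\pm1$ agree.)
\end{itemize}

Fix a root of unity $\zeta$. Let $O=\C[q]_{(q-\zeta)}$, with valuation $\ord$, and let $\f_O$ and $V_O(\Lambda)$ be the corresponding lattices. Put
\[
J(\Lambda)=\sum_\mu \ord\det\bigl(\text{contravariant form on }V_O(\Lambda)_\mu\bigr)\,e^\mu .
\]
The Weyl module $V_O(\Lambda)/(q-\zeta)$ is irreducible over the algebra with divided powers exactly when $J(\Lambda)=0$. The weight multiplicities of $\check V_\zeta(\Lambda)$ are the ranks at $\zeta$ of the Gram matrices of ordinary monomials in the $f_i$. Hence $\check V_\zeta(\Lambda)$ has the classical character if and only if $J(\Lambda)=0$ and these monomials span the Weyl module.

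Let $M$ be the order of $\zeta$ and $\ell$ the order of $\zeta^2$. Write $v_2$ for the $2$-adic valuation, and consider the condition
\[
(*)\qquad n=1\text{ and }2\ell\equiv\pm1\ (\mathrm{mod}\ K),\quad\text{or}\quad K=2n+3\text{ and }\ell\equiv\pm2\ (\mathrm{mod}\ K).
\]

\medskip\noindent
{\bf Theorem.} {\em Let $\zeta$ be a root of unity at which the Jimbo superalgebra is defined, and let $\Lambda$ satisfy (\ref{int}) and have level $k>0$. Then $\check V_\zeta(\Lambda)$ has the classical character if and only if $J(\Lambda)=0$, and this happens in exactly the following cases.
\begin{itemize}
\item[$B$:] $M$ is even, $\gcd(\ell,2n+1)=1$ and $\ell\equiv\pm1\pmod K$; or $M$ is odd and $(*)$ holds.
\item[$A^{(2)}$:] $M\equiv2\pmod4$, and one of the following holds: $\ell\equiv\pm1\pmod{2K}$; $k=1$; $k=2$ and $\gcd(\ell,K)=1$.
\item[$C$:] $M\equiv2\pmod4$ and $\ell\equiv\pm1\pmod K$; or $k=2$, $M\equiv2\pmod 4$ and $\gcd(\ell,K)=1$; or $k=2$, $\gcd(\ell,K)=2$ and $v_2(\ell)\le v_2(n)$.
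\item[$A^{(4)}$:] $v_2(\ell)=v_2(2n)$, and one of the following holds: $k=1$; $k=2$ and $\gcd(\ell,K)=2$; $(*)$.
\end{itemize}}

\sect{III. Sum Formula for Integrable Highest Weight Modules}

In this section $A$ is any affine matrix, $\Theta$ may be empty, and $\Lambda$ is any dominant weight. All graded modules have finite dimensional weight spaces and weights bounded above. For a graded $\f$-module $X$, let $C_\mu(X)$ be the weight $\mu$ part of the bar complex $\bigoplus_m\bar\f^{\otimes m}\otimes X$, where $\bar\f$ is the augmentation ideal. It is a finite complex computing $\Tor^\f(1,X)_\mu$. We begin with a vanishing theorem.

\medskip\noindent
{\em If $\mu\ne\Lambda$ and $\mu+\rho$ is dominant, then the complex $C_\mu(V_O(\Lambda))$, formed with $\f_O$, is exact.}
\medskip

By (K2), the integral complexes for $\Theta$ and for $\emptyset$ are free and congruent modulo $2$. A root of unity is a unit at the primes above $2$, and exactness of a finite free complex is an open condition. It therefore suffices to treat $\Theta=\emptyset$, with all lattices specialized to an arbitrary field $\F$.

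Let $\f_i$ be the span of the $f_i^{(a)}$, and put $T(X)=\Tor^\f(\F,X)_0$ and $T_i(X)=\Tor^{\f_i}(\F,X)_0$. Call $X$ {\em $i$-integrable} if its $\f_i$-action extends to an integrable action of the rank one quantum group with divided powers. Call $X$ {\em $i$-null} if its part along each line of weights parallel to $\alpha_i$ has a finite $\f_i$-filtration with quotients $Y\otimes\F_\nu$, where $Y$ is $i$-integrable and $\nu_i=1$. Tensoring on either side with an $i$-integrable module preserves $i$-nullity.

We claim that $T$ vanishes on $i$-null modules. The rank one Weyl module of highest weight $m$ is $\f_i$-free down to depth $m$, so its Tor vanishes in weight $-1$. By induction on the highest weight, the same holds for all finite dimensional integrable modules. Thus $T_i$ vanishes on $i$-null modules. Now $N=\f\otimes_{\f_i}\F$ is a parabolic Verma module, so it is $i$-integrable, and so is the kernel $\bar N$ of $N\to\F$. We have $N\otimes X\cong\f\otimes_{\f_i}X$, and $\f$ is free over $\f_i$. For $i$-null $X$ this gives $T(N\otimes X)=T_i(X)=0$. Hence $T(X)$ in degree $d$ equals $T(\bar N\otimes X)$ in degree $d-1$, and the claim follows by induction on $d$. This settles the case in which some $\mu_i=-1$, because then $V(\Lambda)\otimes\F_{-\mu}$ is $i$-null.

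Let $\xi$ be an extremal weight of an integrable highest or lowest weight module. Let $D(\xi)$ be the specialization of the intersection of the lattice with the $\f$-submodule generated by the extremal vector. Its weights are $\le\xi$. By Kashiwara \cite[\S\S3,4]{Ka}, $D(\xi)$ is spanned by a subset of the global basis. If $\xi_j\ge0$, this subset is a union of $j$-strings, each of which meets the subset for $s_j\xi$ either in the whole string or in its lowest element. Filtering by the length of strings turns each string into a rank one Weyl module \cite[27.1]{Lbook}. Such a module modulo its lowest vector is the preceding Weyl module tensored with $\F_\nu$, where $\nu_j=1$. So for $\xi_j\ge0$ the module $D(\xi)$ is $j$-integrable, and $D(\xi)/D(s_j\xi)$ is $j$-null.

Now let $\mu$ be dominant. Put $\Lambda'=\Lambda+\varpi_i$ and $\mu'=\mu+\varpi_i$, where $\varpi_i$ is a fundamental weight. There is an exact sequence of $\f$-modules
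\[
0\to D(s_i\Lambda')\to V(\Lambda')\to V(\Lambda)\otimes\F_{\varpi_i}\to0 .
\]
Take $w\in W$ with $w\alpha_i>0$, and apply the simple reflections of a reduced word for $w$ one at a time. At each step we first enlarge the left factor below and then shrink the right one. The claim gives
\[
T\bigl(D(-\mu')\otimes D(s_i\Lambda')\bigr)\cong T\bigl(D(-w\mu')\otimes D(ws_i\Lambda')\bigr).
\]
The right side is zero unless $w\gamma\ge0$, where $\gamma=s_i\Lambda'-\mu'$. As $\gamma_i<0$, $\gamma$ is not a multiple of $\delta$. So $w\gamma\not\ge0$ for some $w$; otherwise an element of minimal height in $W\gamma$ would be antidominant, hence a multiple of $\delta$. If $w\alpha_i<0$, we replace $w$ by $ws_i$, which only lowers $w\gamma$. Since $D(-\mu')=\F_{-\mu'}$, we conclude that
$\Tor^\f(\F,V(\Lambda))_\mu\cong\Tor^\f(\F,V(\Lambda'))_{\mu'}$.
After enough such shifts the module is free in all the relevant weights, so this Tor is zero. The vanishing theorem is proved.

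\medskip
Fix $\mu<\Lambda$ with $\mu+\rho$ dominant, and work over $\C(q)$. Suppose that $C_\mu(X)$ is exact, and choose arbitrary $O$-lattices in the weight spaces of $X$. Let $\tau(X)$ be the valuation of the torsion of the complex. When the lattice is $\f_O$-stable, this is the alternating sum of the lengths of the integral homology groups. Enlarging the lattice by a quotient of character $\phi$ adds to $\tau(X)$ the coefficient $(R\phi)_\mu$ of $e^\mu$ in $R\phi$.

Let $X^\vee$ be the contragredient module, with the dual lattices. Call $X$ {\em good} if $C_\mu(X)$ and $C_\mu(X^\vee)$ are both exact. For good $X$, the number $\vartheta(X)=\tau(X)+\tau(X^\vee)$ does not depend on the lattices, and it is additive in short exact sequences. The vanishing theorem gives $\tau(V(\Lambda))=0$, and the contravariant form identifies $V(\Lambda)^\vee$ with $V(\Lambda)$. Hence
\begin{equation}\label{thV}
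\vartheta(V(\Lambda))=(RJ(\Lambda))_\mu .
\end{equation}

Next consider $M(\eta)$ with $\beta=\eta-\mu>0$. It is free, so $\tau(M(\eta))=0$. By (\ref{rel}), Lusztig's form identifies $M(\eta)^\vee$ with $\f$ under the action
\begin{equation}\label{act}
f_i\triangleright y=f_iy-p_i^{-\eta_i}\chi(|y|,\alpha_i)\,yf_i .
\end{equation}
Passing from the lattice $\f_O$ to its dual changes $\tau$ by a number $G_\beta$ which does not depend on $\eta$.

Adjoin to $\f$ group-like elements $\mathsf k_\gamma$ with $\mathsf k_\gamma x\mathsf k_\gamma^{-1}=\chi(\gamma,|x|)^{-1}x$. This gives a Hopf algebra in which $f_i$ has coproduct $f_i\otimes1+\mathsf k_{\alpha_i}\otimes f_i$. Let $\sigma$ be the automorphism which fixes the $\mathsf k_\gamma$ and multiplies $\f_\gamma$ by
\[
\sigma(\gamma)=\chi(\beta,\gamma)/\{\eta+\rho,\gamma\}.
\]
Under $y\mapsto y\,\mathsf k_{\beta-|y|}$, the action (\ref{act}) becomes $x\triangleright Y=x_{(2)}Y\sigma(Sx_{(1)})$, where $S$ is the antipode. Consider the normalized Hochschild complex of $\f$ whose first face sends $(x_1,\dots,x_m,y)$ to $(x_2,\dots,x_m,y\sigma(x_1))$. Its part of degree $\beta$ is mapped isomorphically onto $C_\mu(M(\eta)^\vee)$ by
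\[
(x_1,\dots,x_m,y)\mapsto\bigl(x_{1(2)},\dots,x_{m(2)},\ y\,\sigma(x_{1(1)}\cdots x_{m(1)})\bigr).
\]
This chain map is unitriangular with respect to $|y|$, so it preserves the torsion. Splitting the last factor as $\bar\f\oplus\C(q)$ exhibits the Hochschild complex as a cone. Up to sign, the connecting map on $(\bar\f^{\otimes m})_\beta$ is $1-\mathsf t$, where
\[
\mathsf t(x_1,\dots,x_m)=(-1)^{m-1}(x_2,\dots,x_m,\sigma x_1).
\]
Now $\sigma(\beta)=\pm q^{-(\beta,\beta)-2(\mu+\rho,\beta)}$ is not constant, since $\mu+\rho$ is dominant of positive level. So $1-\mathsf t$ is invertible, the complex is exact, and its torsion is $\prod_m\det(1-\mathsf t)^{(-1)^{m-1}}$.

In a homogeneous basis of $\bar\f$, the operator $\mathsf t$ permutes words up to scalars. The $a$-th power of a primitive cyclic word of length $l$ and degree $\gamma$ contributes
$\bigl(1-(-1)^{l(a-1)}\sigma(\gamma)\bigr)^{(-1)^{la-1}}$.
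Let $E_\gamma$ and $O_\gamma$ count the primitive cyclic words of degree $\gamma$ of even and of odd length. Using $1+x=(1-x^2)/(1-x)$, the total becomes
\[
\prod_{a\gamma=\beta}(1-\sigma(\gamma))^{O_\gamma-E_\gamma-O_{\gamma/2}}.
\]
Witt's identity reads $\ch\f=\prod(1-e^{-\gamma})^{E_\gamma}(1+e^{-\gamma})^{O_\gamma}$. By (K1), the exponent is therefore $\mult\gamma$. Thus $M(\eta)$ is good, and
\begin{equation}\label{thM}
\vartheta(M(\eta))=\Phi(\eta,\beta)+G_\beta,\qquad
\Phi(\eta,\beta)=\sum_{a\gamma=\beta}\mult(\gamma)\,\ord\bigl(1-p_\gamma^a/\{\eta+\rho,\gamma\}\bigr).
\end{equation}

We show by induction on $\eta>\mu$ that $V(\eta)$ is good, and that $V(\mu)$ is not a composition factor of $M(\eta)$. Let $M'$ be the maximal proper submodule of $M(\eta)$. Its composition factors other than $V(\mu)$ are good, by induction or because they have no weights $\ge\mu$. So $C_\mu(M'^\vee)$ has homology only in degree zero, of dimension $[M':V(\mu)]$. This homology is a quotient of $H_0(C_\mu(M(\eta)^\vee))=0$. Both assertions follow.

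Consequently $\vartheta$ depends only on the character, for the modules under consideration. Write $w\cdot\Lambda=w(\Lambda+\rho)-\rho$; this is never equal to $\mu$. Then (K1), (\ref{thV}) and (\ref{thM}) give
\begin{equation}\label{pre}
(RJ(\Lambda))_\mu=\sum_{w\in W}\sgn(w)\bigl(\Phi(w\cdot\Lambda,w\cdot\Lambda-\mu)+G_{w\cdot\Lambda-\mu}\bigr),
\end{equation}
where terms with $w\cdot\Lambda\not>\mu$ are zero.

It remains to find the $G_\beta$. The series $J(\Lambda)$ is the character of the integrable torsion module $V_O^\vee/V_O$, so it is $W$-invariant. Hence the left side of (\ref{pre}) vanishes when some $\mu_i=-1$. Given $\beta>0$ with $\beta_i>0$, take $\Lambda_i=\beta_i-1$, the other $\Lambda_j$ large, and $\mu=\Lambda-\beta$. Only $w=1$ and $w=s_i$ contribute. If $\beta\notin\Z\alpha_i$, the two terms $\Phi$ agree by $W$-invariance, so $G_\beta=G_{s_i\beta}$. If $\beta=a\alpha_i$, we get $G_\beta=-\ord(1-p_i^a)$. By induction on the height, $G_{a\alpha}=-\ord(1-p_\alpha^a)$ for positive real roots $\alpha$, and $G_\beta=0$ if $\beta$ is not a multiple of a root. Finally, $G_{m\delta}$ is determined by (\ref{pre}) with $\Lambda=0$, since $J(0)=0$.

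Let $\ell_\alpha$ be the order of $p_\alpha$ at $q=\zeta$. Put $\sgn(x)=\sgn(w)$ if $x=w(\Lambda+\rho)$, and $\sgn(x)=0$ if there is no such $w$. A positive real root $\alpha$ and an integer $a\geq 1$ contribute to (\ref{pre}) the term
$\sgn(\mu+\rho+a\alpha)([\ell_\alpha|b]-[\ell_\alpha|a])$,
where $b=a+\langle\mu+\rho,\alpha^\vee\rangle$. We have
\begin{equation}\label{refl}
s_\alpha(\mu+\rho+a\alpha)=\mu+\rho-b\alpha ,
\end{equation}
so the first part of this term can be assigned to the root $-\alpha$. We arrive at the sum formula.

\medskip\noindent
{\em For dominant $\mu<\Lambda$ put
\[
F_\Lambda(\mu)=\sum_{\substack{m,j\ge1\\ \mu=\Lambda-mj\delta}}\mult(m\delta)\,\bigl[\{\Lambda+\rho,\delta\}^m=p_\delta^{mj}\text{ at }\zeta\bigr]
\ -\sum_{\alpha\ \mathrm{real}}\ \sum_{\substack{a,b\ge1,\ \ell_\alpha|a\\ b-a=\langle\mu+\rho,\alpha^\vee\rangle}}\sgn(\mu+\rho+a\alpha).
\]
Then
\begin{equation}\label{sum}
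J(\Lambda)=\sum_\mu F_\Lambda(\mu)\ch V(\mu)-\sum_{m\ge1}F_0(-m\delta)\ch V(\Lambda-m\delta).
\end{equation}}

\sect{IV. Classification at Roots of Unity}

We return to the four series, with $\Lambda$ satisfying (\ref{int}). The coordinates $(\mu+\rho,\ve_j)$ lie in $\Z+\frac12$. Modulo $\delta$, the group $W$ acts on them by signed permutations and by translations in $K\Z^n$. In series $A^{(2)}$, only the translations $K\nu$ with $\sum\nu_j$ even occur. The real roots fall into families:
\begin{itemize}
\item the middle roots $\pm\ve_i\pm\ve_j+\Z\partial$, with $p_\alpha=q^2$;
\item the short roots $\pm\ve_i+\Z\partial$, with $p_\alpha=-q$;
\item in series $B$, the roots $\pm2\ve_i+(2\Z+1)\partial$, with $p_\alpha=q^4$;
\item in series $C$ and $A^{(4)}$, the roots $\pm\ve_i+(\Z+\frac12)\partial$, with $p_\alpha=-q$ and $q$ respectively.
\end{itemize}
The order of $-\zeta$ is $\ell$ if $M\equiv2\pmod4$, and $2\ell$ otherwise. We have $\mult(m\delta)=n$, except that it is $1$ for odd $m$ in series $C$ and $A^{(4)}$. Throughout, we write
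\[
g=\gcd(\ell,K),\qquad L=\ell/g,\qquad K'=K/g,\qquad z=\sum_{m\ge1}m^{-s},\qquad z_o=\sum_{m\ \mathrm{odd}}m^{-s}.
\]

\medskip\noindent
{\it The Dirichlet series.} For a family $X$, let $r\partial$ be its step, $d=(\alpha,\alpha)/2$, and $\ell_X=\ell_\alpha$. Let $\overline{\sgn}$ be the function $\sgn$ computed modulo $\delta$. For $a,b\in\Z$ define a function of the class $\bar\mu$ of a dominant weight modulo $\delta$ by
\[
c_X(a,b)=\sum_{\alpha\in X,\ \langle\mu+\rho,\alpha^\vee\rangle=b-a}\overline{\sgn}(\mu+\rho+a\alpha).
\]
Replacing $\alpha$ by $-\alpha$ and using (\ref{refl}), we find
\begin{equation}\label{sym}
c_X(-a,-b)=c_X(a,b)=-c_X(b,a).
\end{equation}
Replacing $\alpha$ by $\alpha+r\partial$ shows that $c_X$ has period $K_X=rK/d$ in $b$, and hence also in $a$.

Within its class, $\mu$ is determined by $N(\mu)=(|\Lambda+\rho|^2-|\mu+\rho|^2)/2K$. The term $(\alpha,a,b)$ of the sum formula has $N(\mu)=dab/K$. Therefore
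\begin{equation}\label{dir}
\cF_\Lambda:=\sum_{\mu\in\bar\mu}F_\Lambda(\mu)N(\mu)^{-s}=\cI_\Lambda-\sum_X\ \sum_{a,b\ge1,\ \ell_X|a}c_X(a,b)\,(dab/K)^{-s}.
\end{equation}
Here scalar series are regarded as functions supported at $\bar\Lambda$. In series $B$ and $A^{(2)}$, $\cI_\Lambda$ is the sum of $\mult(m\delta)(mj)^{-s}$ over all $m,j\geq 1$ with $\zeta^{2Km}=1$. In series $C$ and $A^{(4)}$, it is the sum of $\mult(m\delta)(mj/2)^{-s}$ subject to $\zeta^{Km}=1$ and to $\zeta^{Km}=(-1)^{m(j+1)}$ respectively. By (\ref{sum}),
\[
J(\Lambda)=0\iff\cF_\Lambda=\cF_0 .
\]
The basic observation is that {\em a family with $\ell_X\equiv\pm1\pmod{K_X}$ contributes nothing to (\ref{dir}).} Indeed, $c_X(\ell_Xa,b)$ is then antisymmetric in $a$ and $b$, by (\ref{sym}).

Outside series $A^{(2)}$ we shall also use the merged family $\pm\ve_i+\frac12\Z\partial$. Its function $c_1$ satisfies (\ref{sym}) and has period $K$. In series $C$, and in series $A^{(4)}$ for even $\ell$, it replaces the two families of which it is the union. In series $B$ the number $K$ is odd. The short roots then give the part of $c_1$ with $a+b$ odd, and the long roots give $c_1(2a,2b)$. Together they contribute $-\sum c_1(a,b)(ab/2K)^{-s}$, where the sum is subject to
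\begin{equation}\label{omega}
2\ell\,|\,a\quad(M\text{ odd}),\qquad\qquad \ell\,|\,a,\ \text{ with } a/\ell,\ b\text{ not both odd}\quad(M\text{ even}).
\end{equation}

Put $\cG=n\ell^{-s}z^2$, except in series $C$ with $M\equiv2\pmod4$, where we put
$\cG=n\ell^{-s}z^2+(\ell/2)^{-s}zz_o$.
Call $\zeta$ {\em admissible} in the following cases:
\[
\begin{array}{ll}
B:\ M\text{ odd, or }\gcd(\ell,2n+1)=1; & A^{(2)}:\ M\equiv2\ (\mathrm{mod}\ 4);\\
C:\ M\equiv2\ (\mathrm{mod}\ 4),\text{ or }1\le v_2(\ell)\le v_2(n);\quad & A^{(4)}:\ v_2(\ell)=v_2(2n).
\end{array}
\]
If $\zeta$ is admissible and $g=1$, then $\cI_\Lambda=\cG$.

\medskip\noindent
{\it Small levels.} For $\varsigma=\pm1$, let $\cH$ be the space of odd functions $\phi$ on $\Z+\frac12$ with $\phi(y+K)=\varsigma\phi(y)$. Its dimension is $K/2$ or $(K-\varsigma)/2$, according to the parity of $K$. Write this dimension as $n+H$. Put
\[
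\phi_x(y)=\sum_m\varsigma^m\bigl([y=x+mK]-[y=-x+mK]\bigr).
\]
If $x_i$ are the coordinates of $\Lambda+\rho$, then $\overline{\sgn}(y)=\det(\phi_{x_i}(y_j))$ with $\varsigma=1$. In series $A^{(2)}$ it is the average of this expression over $\varsigma=\pm1$, and we treat the two terms separately. Thus $c_X(a,b)$ is obtained by applying an operator to a vector of $\wedge^n\cH$.

Let $\mathsf e(x)=e^{2\pi ix/K}$ and $(U_{j,a}\phi)(y)=\mathsf e(j(y+a/2))\phi(y+a)$, so that $U_{j,a}^2=U_{2j,2a}$. The operators
\[
P_{j,a}=U_{j,a}+U_{j,a}^{-1},\qquad \psi(a,b)=\frac1{2K}\sum_{j\bmod 2K}\mathsf e(-jb/2)P_{j,a},\qquad\psi'(a,b)=\psi(a,b+K)
\]
preserve $\cH$, and act on $\wedge^n\cH$ as derivations. The operator $\psi(a,b)$ vanishes unless $a+b$ is odd. The short family is given by $\psi$, the merged family by $\psi+\psi'$, and the middle family by
\[
\frac1K\sum_{j\bmod K}\mathsf e(-jb)\ \tfrac12\bigl(P_{j,a}^2-P_{2j,2a}-2n\bigr).
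\]
Put $\Delta(a)=\varsigma^{a/K}$ if $K|a$, and $\Delta(a)=0$ otherwise. Composing with the projection onto odd functions gives
\[
\tr_\cH P_{j,a}=K\Delta(a)[K|j](-1)^{(a+1)j/K}-\sum_{m=0,1}[a+mK\text{ odd}]\,((-1)^j\varsigma)^m .
\]

Suppose now that $H\le1$. This is so for $k=0$, and in all the cases of small level named in the theorem. (In series $A^{(2)}$ with $k=0$, the term $\varsigma=1$ is zero.) An operator $P$ on $\cH$ then acts on $\wedge^n\cH$ as $\tr P-HP^T$, where $P^T$ is the transpose. Substituting, and summing over $j$, we obtain
\begin{align*}
c_{\rm short}&=[a+b\text{ odd}]\,(\Delta(a)-\Delta(b))-H\psi^T(a,b),\\
c_1&=\bigl([a+b\text{ odd}]+[a+b+K\text{ odd}]\bigr)([K|a]-[K|b])-H(\psi+\psi')^T(a,b),\\
c_{\rm middle}&=\bigl(n-H-[K\text{ odd},\ \varsigma=1]\bigr)([K|a]-[K|b])\\
&\quad-[K\text{ even}]\,\bigl(\Delta(2a)[b\text{ odd}]-\Delta(2b)[a\text{ odd}]\bigr)\\
&\quad+H(\psi+\psi')^T(2a,b)+H(\psi+\varsigma\psi')^T(a,2b).
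\end{align*}

The scalar terms are easily summed in (\ref{dir}). With $\theta=L^{-s}-\ell^{-s}$ we have, for example,
$\sum_{\ell|a}([K|a]-[K|b])(ab/K)^{-s}=\theta z^2$.
Together with $\cI_\Lambda$, they give the following contributions to $\cF_\Lambda-\cG$.
\[
\begin{array}{ll}
B,\ M\text{ odd};\quad A^{(4)},\ \ell\text{ even},\ K\text{ odd}&H\theta z^2\\
B,\ M\text{ even},\ k=0&-\theta zz_o\\
A^{(2)},\ M\equiv2\ (\mathrm{mod}\ 4)&0\text{ if }k\le1,\ \text{ a multiple of }\theta\text{ if }k=2\\
A^{(2)},\ M\not\equiv2\ (\mathrm{mod}\ 4),\ k=0&-(L^{-s}+\ell^{-s})zz_o\\
C,\ M\equiv2\ (\mathrm{mod}\ 4)&H\theta z^2\\
C,\ M\text{ odd},\ k=0&-(\ell/2)^{-s}zz_o\\
A^{(4)},\ \ell\text{ odd},\ k=0&-L^{-s}zz_o\\
C\text{ or }A^{(4)},\ \ell\text{ and }K\text{ even}&H\theta z^2-\iota L^{-s}zz_o
\end{array}
\]
In the last line, $\iota=0$ in series $C$ when $K'$ is even, and in series $A^{(4)}$ when $K'$ and $L$ are both odd. Otherwise $\iota=1$. Taking $k=0$, we find the following.

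\medskip\noindent
{\em If $\zeta$ is admissible, then $\cF_0=\cG$. Otherwise $\cG-\cF_0$ has a double pole at $s=1$ with positive leading coefficient.}

\medskip\noindent
{\it Sufficiency.} In every case listed in the theorem $\zeta$ is admissible, so we must show that $\cF_\Lambda=\cG$. The cases $\ell\equiv\pm1$, and the case $n=1$ of $(*)$, follow from the basic observation. In series $B$ with $M$ even, note that the parity condition in (\ref{omega}) is symmetric in $a/\ell$ and $b$.

In the remaining cases $H\le1$, and the table gives zero. This is clear when $g=1$ or $k=1$. When $k=2$ and $g=2$, we have $\theta z^2=L^{-s}zz_o$, and admissibility gives $\iota=1$.

It remains to consider the operator terms, which occur when $H=1$. Let $\ell_s$ and $\ell'$ be the orders attached to $\psi$ and $\psi'$. In series $B$ with $M$ odd, both are $2\ell$. The coefficients of $-(ab/2K)^{-s}\psi^T(a,b)$ and of $-(ab/2K)^{-s}\psi'^{T}(a,b)$ in (\ref{dir}) are
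\[
[2\ell|a]+[\ell|a][2|b]-[\ell_s|a]\qquad\text{and}\qquad[2\ell|a]+\varsigma[\ell|a][2|b]-[\ell'|a],
\]
where the very last term is absent in series $A^{(2)}$. There are three situations.
\begin{itemize}
\item In series $C$ and $A^{(4)}$ with $k=2$, both operators require $a+b$ odd. Moreover $\ell_s=\ell'$ equals $\ell$ for odd $\ell$, and $2\ell$ for even $\ell$. Both coefficients vanish.
\item In series $A^{(2)}$ with $k=2$, we have $\varsigma=-1$, and $\ell_s=\ell$ is odd. Here $\psi$ requires $a+b$ odd and $\psi'$ requires $a+b$ even. Again both coefficients vanish.
\item If $K=2n+3$, we are left with a multiple of $\sum(\psi+\psi')^T(\ell a,2b)(ab)^{-s}$. For $\ell\equiv\pm2\pmod K$ this vanishes by (\ref{sym}).
\end{itemize}
Thus $J(\Lambda)=0$ in all the listed cases.

In each of these cases, the order $\ell_i$ of $p_i$ at $\zeta$ exceeds $\Lambda_i$ and all the $-a_{ij}$. For $j\neq i$, the higher Serre relation of degree $\ell_i$ expresses $f_i^{(\ell_i)}f_j$ as a multiple of $f_jf_i^{(\ell_i)}$ plus ordinary monomials. Also $f_i^{(\ell_i)}$ kills the highest weight vector. So the span of the ordinary monomials is stable under all $f_i^{(\ell_i)}$, and it is the whole Weyl module. Hence $\check V_\zeta(\Lambda)$ has the classical character.

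\medskip\noindent
{\it Necessity: the double pole.} Assume that $k>0$ and $\cF_\Lambda=\cF_0$. Let $u=(1,\dots,n)$, except in series $A^{(2)}$, where $u=(\frac12,\dots,n-\frac12)$. The function $\mathsf S(y)=\det(\sin(2\pi u_iy_j/K))$ is $W$-anti-invariant. By the Vandermonde factorization it does not vanish at $\Lambda+\rho$. We sum (\ref{dir}) over $\bar\mu$ with the weights $\mathsf S(\mu+\rho)/\mathsf S(\Lambda+\rho)$.

Let $\bar\alpha$ run over the finite parts of the roots in $X$. By anti-invariance, the mean over $b$ of the weighted sum of $c_X(a,b)$ is
\begin{equation}\label{mean}
\frac1{K_X}\sum_{\bar\alpha}\frac{\mathsf S(\Lambda+\rho-a\bar\alpha)}{\mathsf S(\Lambda+\rho)}=\frac1{K_X}\sum_{\bar\alpha}\mathsf e\bigl(a(u,\bar\alpha)\bigr),
\end{equation}
which does not depend on $\Lambda$ except through $K$. For a periodic function $f$, the coefficient of $(s-1)^{-2}$ in $\sum f(a,b)(ab)^{-s}$ is the mean of $f$. So the family $X$ contributes
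\[
-\frac1{r\ell_X}\,\#\{\bar\alpha:\ \ell_X(u,\bar\alpha)\in K\Z\}
\]
to this coefficient. The contribution of $\ell\,\cI_\Lambda$ is $ng$, increased by $g[K'\text{ even}]$ in series $C$ and by $\frac g2[L\text{ odd}]$ in series $A^{(4)}$. Write the total coefficient as $(n+\kappa)/\ell$. For $\cG$ we have $\kappa=0$, except in series $C$ with $M\equiv2\pmod4$, where $\kappa=1$.

Regard $Y=\{\pm u_i\}$ as a subset of $(u_1+\Z)/K\Z$. Let $E$ count the pairs $x\in Y$, $x'\notin Y$ with $x\equiv x'\pmod{K'}$, and let $t=\#\{x\in Y:K'\,|\,2x\}$. The number of middle roots counted above is $\frac12(2ng-E-2n-t)$.

In series $A^{(2)}$ this gives $\kappa=(E+t)/2$ if $M\equiv2\pmod4$, and $\kappa=E/2$ otherwise. For $k\ge2$, the set $Y$ is a proper interval, so $E=0$ forces $g=1$.

In the other series, put $t_0=\#\{x\in Y:K'\,|\,x\}$ and $t_1=t-t_0$. Then $E'=E-t_0$ counts the pairs with $x'\ne0$, and $\kappa$ is as follows.
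\[
\begin{array}{lll}
B:&(E'-t_0)/2\quad(M\text{ even}),&E'/2\quad(M\text{ odd});\\
C:&g+(E'+t_1)/2-t_0\quad(M\equiv2\ \mathrm{mod}\ 4),\quad&(E'-t_1)/2+g[K'\text{ even}]\quad(\text{otherwise});\\
A^{(4)}:&(E'-t_0+g)/2\quad(\ell\text{ odd}),&(E'-t_1+g[L\text{ odd}])/2\quad(\ell\text{ even}).
\end{array}
\]
Let $k'=K-2n-1$ be the number of residues outside $[-n,n]$. Every class modulo $K'$ contains at least $t_0$ elements of $Y$, so $E'\ge k't_0$. Also $t_0<g$. If $K'$ is odd then $t_1=0$, while if $K'$ is even then $L$ is odd and $t_0\le t_1\le g$. If $k'=1$ and $g$ is even, then $E'=g-2$. Finally, $E'>0$ when $k'\ge2$ and $g>1$. For if $E'=0$, the interval of the $k'$ outer residues is carried by the shift $K'$ into its union with the isolated point $0$, hence onto itself.

These facts show that $\kappa$ is always at least its value for $\cG$. Comparing with $\cF_0$, we see that $\zeta$ must be admissible and that equality must hold. By the same facts, equality leaves only the following possibilities: $g=1$; or $k=1$; or $k=g=2$ in series $C$ or $A^{(4)}$. The last two appear in the theorem. So does the case $g=1$, $k=2$ in series $A^{(2)}$ and $C$.

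\medskip\noindent
{\it Necessity: the simple pole.} In the remaining cases $g=1$ and $\cI_\Lambda=\cG=\cF_0$, so the sum over $X$ in (\ref{dir}) vanishes. Suppose that a periodic $f$ has mean zero, and let $f_1(a)$ and $f_2(b)$ be its means over the other variable. Then $\sum f(a,b)(ab)^{-s}$ has residue $\sum_m(f_1(m)+f_2(m))/m$ at $s=1$. Put $\mathsf s(x)=|\sin(\pi x/K)|$. If $\ell_X$ is prime to $K_X$, then (\ref{sym}) and (\ref{mean}) show that $X$ contributes the residue
\begin{equation}\label{res}
\frac1{r\ell_X}\sum_{\bar\alpha}\log\frac{\mathsf s(\ell_X(u,\bar\alpha))}{\mathsf s((u,\bar\alpha))}.
\end{equation}
Let $\|\ell\|$ be the distance from $\ell$ to $K\Z$. We shall use the fact that an interval of $m$ residues modulo $K$ has exactly $\min(\|\ell\|,m,K-m)$ elements $x$ for which $x+\ell$ lies outside it.

First let $M\equiv2\pmod4$. The case $4|M$ of series $B$ reduces to this one, since by (\ref{omega}) we may replace $\ell$ by $\ell+K$. The sum of the residues (\ref{res}) is a positive multiple of
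$\log\prod_{\beta>0}\mathsf s(\ell(\varrho,\beta))/\mathsf s((\varrho,\beta))$.
The product runs over the positive roots of $A_{2n}$, $B_n$ or $D_{n+1}$, in series $B$, $A^{(2)}$ or $C$ respectively, and $\varrho$ is the Weyl vector. It is the quantum dimension of the level $k$ weight $\nu$ for which $\nu+\varrho$ is conjugate to $\ell\varrho$ under the affine Weyl group. This is the Galois conjugate of the vacuum \cite{CG}.

Fuchs \cite{F} proved that in these types, a weight of quantum dimension $1$ is the image of the vacuum under a symmetry of the affine diagram. (For $D_2$ the product is just $\mathsf s(\ell)^2/\mathsf s(1)^2$.) In series $B$ and $C$, it follows that the progression $\ell\cdot[-n,n]$ is an interval modulo $K$. In series $A^{(2)}$, it follows that $\ell Y=Y$. In the cases at hand these progressions have between $2$ and $K-2$ terms, so $\|\ell\|=1$. In series $A^{(2)}$ we even get $\ell\equiv\pm1\pmod{2K}$, since otherwise $\ell Y=Y+K/2\ne Y$.

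There remain series $B$ with $M$ odd, and series $A^{(4)}$. Here $K\ge2n+3$ is odd, and we use the merged family, with $r=\frac12$ and $\ell_X=2\ell$. For a set $Z\subset(0,K/2)$ put
\[
\Pi(Z)=\prod_{y<y'}\mathsf s(y'-y)\,\mathsf s(y'+y)\prod_y\mathsf s(2y),
\]
and define $\Pi^*(Z)$ in the same way with $\mathsf s(y)$ in place of $\mathsf s(2y)$. Let $\Gamma=\{1,\dots,\frac{K-1}2\}$, and let $Z_\ell=\{\|\ell\|,\|2\ell\|,\dots,\|n\ell\|\}\subset\Gamma$. By (\ref{res}),
\[
\Pi(Z_\ell)=\Pi^*(\{1,\dots,n\})=\prod_{j=1}^n\prod_{m=1}^{2j-1}\mathsf s(m)=\Pi(\{\tfrac12,\dots,n-\tfrac12\}).
\]
Since $\Pi$ is invariant under $y\mapsto K/2-y$, this is the value of $\Pi$ on the set of the top $n$ elements of $\Gamma$.

We claim that this set is the unique minimizer of $\Pi$ among the $n$-element subsets of $\Gamma$. The function $\log\Pi$ is strictly concave on the simplex $y_1\ge1$, $y_{j+1}-y_j\ge1$, $y_n\le\frac{K-1}2$. So a minimizer is a vertex, that is, its complement in $\Gamma$ is a block of consecutive integers. For $y\in\Gamma$, the product
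\[
\mathsf s(y)\,\mathsf s(2y)\prod_{y'\in\Gamma,\ y'\ne y}\mathsf s(y'-y)\,\mathsf s(y'+y)=\prod_{m=1}^{K-1}\mathsf s(m)
\]
does not depend on $y$. Hence $\Pi(Z)$ is a constant multiple of $\Pi^*(\Gamma\setminus Z)$. As $\log\Pi^*$ is strictly concave along translations of the block, a minimizer consists of the bottom $n$ or the top $n$ elements of $\Gamma$. Finally, $\log\Pi(\{x+\frac12,\dots,x+n-\frac12\})$ is strictly concave and symmetric on $0\le x\le K/2-n$. The top set is an endpoint of this range, and the bottom set is an interior point. This proves the claim.

Thus $\ell Y$ is the interval of $2n$ residues centered at $K/2$. It has exactly two elements $x$ with $x+\ell\notin\ell Y$, namely $-\ell$ and $n\ell$. Since $K-2n\ge3$, either $n=1$ or $\|\ell\|=2$. In the first case $2\ell\equiv\pm1\pmod K$. In the second case the interval contains $2$, so $K=2n+3$. This is condition $(*)$, and the theorem is proved.

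\sect{V. Bose--Fermi Transmutation and Reduction Modulo a Prime}

The sum formula involves $q$ and $\Theta$ only through the $p_i$ and the sign $p_\delta$. In series $B$, $A^{(2)}$ and $C$, these agree with the data of the ordinary algebras $A_{2n}^{(2)}$, $B_n^{(1)}$ and $D_{n+1}^{(2)}$ at $-q$, in accordance with the transmutation of \cite{Zhang}. So the theorem also covers these ordinary algebras, for the weights (\ref{int}), at roots of unity of odd and of even order.

No transmutation was found in \cite{Zhang} for $A^{(4)}(0,2n)$, whose Cartan matrix is that of $D_{n+1}^{(2)}$. Take $\Lambda$ of even level $k\ge4$, with $\Lambda_0$ and $\Lambda_n$ even. By the theorem, the module of $D_{n+1}^{(2)}$ keeps its classical character at infinitely many roots of unity, while that of $A^{(4)}(0,2n)$ does so at none. Therefore:

\medskip\noindent
{\em There is no substitution $q\mapsto cq^{\pm1}$, with $c$ a root of unity, under which the irreducible integrable highest weight characters of $U_q(A^{(4)}(0,2n))$ become those of $U_q(D^{(2)}_{n+1})$ for all $q$.}
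\medskip

Finally, let $p$ be an odd prime, and consider the irreducible module of the classical superalgebra with highest weight $\Lambda$ of positive level. The operators $f_i^a/a!$ for $i\notin\Theta$, and $f_i^a/\lfloor a/2\rfloor!$ for $i\in\Theta$, generate a $\Z_{(p)}$-lattice from the highest weight vector. They are the values at $q=1$ of $f_i^{(a)}$ and of $(1-q)^{\lfloor a/2\rfloor}f_i^{(a)}$ respectively.

Let $\mathcal R$ be the localization of $\Z[q^{1/2}]$ at $(p,q^{1/2}-1)$. Take the Gram matrices of monomials in these quantum operators, with the original normalization of the $e_i$. Their entries lie in $\mathcal R[(q-1)^{-1}]$ and are regular at $q=1$, so they lie in $\mathcal R$. Suppose that the classical form were nondegenerate modulo $p$. Then in each weight some Gram determinant of full size would be a unit of $\mathcal R$. So $J(\Lambda)$ would vanish at a root of unity of order $p^j$, for every $j\ge1$. By the theorem, we would be in series $B$, with $(*)$ holding for all $\ell=p^j$. Then $p\nmid K$, and choosing $p^j\equiv1\pmod K$ gives $2\equiv\pm1\pmod K$. This is impossible, since $K\ge5$. Thus:

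\medskip\noindent
{\em For each of the four series of affine Lie superalgebras, every irreducible integrable highest weight module of positive level becomes reducible modulo every odd prime.}

\end{document}
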